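\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\rational}{\mathbb{Q}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gr}{Gr}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Lipschitz rigidity of multiplication on compact Lie groups and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the multiplication of any compact connected Lie group with a bi-invariant metric is, up to isometries, the only map of least Lipschitz constant in its homotopy class. More generally, let $M$ be a closed oriented Riemannian manifold and let $f:M\times M\to M$ have nonzero degree in each variable. We show that the Lipschitz constant of $f$ is at least $\sqrt2$. For locally symmetric $M$ we find all cases of equality: they are built from group multiplication and the multiplication of unit octonions. This extends a theorem of Wen on $\sphere^1$, $\sphere^3$ and $\sphere^7$.
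\end{abstract}

\section{Introduction}
\subsection{Background}
Write $\Lip(f)$ for the Lipschitz constant of a map $f$ between Riemannian manifolds. Products always carry the product metric. We call two maps \emph{isometric} if one is obtained from the other by composing with isometries of the domain and of the range.

DeTurck, Gluck and Storm \cite{DGS} proved that a Hopf projection has the least Lipschitz constant in its homotopy class, and that all other minimizers are isometric to it. They suggested that the same might hold for other Riemannian submersions of compact homogeneous spaces. Wen \cite{Wen} proposed the multiplication maps of compact groups as a test, and proved both minimality and uniqueness for the unit complex numbers, quaternions and octonions. The least constant there is $\sqrt2$. His proof relies on Olivier's estimate for maps of degree two between spheres, and on the classification of parallel families of great spheres. Neither tool is available for a general group.

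\subsection{Main result}
Our first theorem treats all the groups.

\begin{thm}\label{thm_group}
Let $G$ be a compact connected Lie group of positive dimension, with any bi-invariant metric. Every map $f:G\times G\to G$ homotopic to the multiplication $m$ has $\Lip(f)\ge\sqrt2$, and equality holds exactly when $f$ is isometric to $m$.
\end{thm}

In fact neither the group structure nor the homotopy class has to be prescribed. Let $M$ be a closed connected oriented manifold of positive dimension. The \emph{slices} of a map $f:M\times M\to M$ are the maps $f(\cdot,y)$ and $f(x,\cdot)$. Following Hopf \cite{Hopf}, a continuous map $f$ is a \emph{$\Gamma$-structure} if all its slices have nonzero degree. Every $H$-space multiplication on $M$ is one. For many other examples see \cite{HQ}.

To describe the extremal cases, consider a Riemannian product
\[
\widetilde M=\real^r\times M_1\times\dots\times M_s .
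\]
Here each $M_i$ is either a simply connected compact simple Lie group with a bi-invariant metric, or the sphere of unit octonions with a round metric of any radius. Multiply componentwise, using addition on $\real^r$. The center of $\widetilde M$ is $C=\real^r\times C_1\times\dots\times C_s$, where $C_i$ is the center of the group $M_i$, or $\{\pm1\}$ in the octonion case. A \emph{model space} is a compact quotient $\widetilde M/Z$ by a discrete subgroup $Z\subset C$. It inherits a metric and a multiplication $m$. The model spaces without octonion factors are the compact connected Lie groups with bi-invariant metrics.

\begin{thm}\label{thm_main}
Let $f$ be a $\Gamma$-structure on $M$, and give $M$ any Riemannian metric.
\begin{enumerate}
\item[(a)] $\Lip(f)\ge\sqrt2$.
\item[(b)] If $M$ is locally symmetric and $\Lip(f)=\sqrt2$, then $M$ is isometric to a model space.
\item[(c)] If $M$ is a model space with multiplication $m$, then $\Lip(f)=\sqrt2$ if and only if $f$ is isometric to $m$.
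\end{enumerate}
\end{thm}

Theorem \ref{thm_group} and Wen's theorem are special cases. We have not been able to decide whether local symmetry can be dropped in (b); see Section \ref{sec_question}.

\begin{rem}
Each homotopy class contains a minimizer, by the Arzel\`a--Ascoli theorem. So on a locally symmetric space, a homotopy class of $\Gamma$-structures has infimum strictly greater than $\sqrt2$, unless it contains a map isometric to a model multiplication.
\end{rem}

\subsection{Sources of the method}
The idea of bounding Lipschitz constants by filtering the homology of a loop space by length is due to Gromov \cite{Gromov}. The subadditivity of critical levels under loop products, and their growth relative to the degree, are studied in \cite{GH,HR}. The Morse theory of symmetric spaces comes from Bott and Samelson \cite{Bott,BS}. The function $\delta$ in Section \ref{sec_slices} is modelled on Mather's barrier function \cite{Mather}. The final step uses the theorem of Cartan and Schouten on absolute parallelisms \cite{Wolf,AF} and Hurwitz's theorem on normed algebras.

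\section{Proof of Theorem \ref{thm_main}}
Throughout, $f$ is a $\Gamma$-structure on $M$, and $L=\Lip(f)$ is assumed finite. Distance is denoted by $d$ and the universal cover of $M$ by $\widetilde M$. Homology and cohomology have rational coefficients.

\subsection{Lipschitz minimality}
We first simplify the fundamental group.

\begin{lem}\label{lem_cover}
There is a subgroup $\Lambda\cong\integer^r$ of finite index in $\pi_1(M)$ such that $f$ lifts to a $\Gamma$-structure $f_0$ on $M_0=\widetilde M/\Lambda$. A lift $F$ of $f_0$ to $\widetilde M$ satisfies
\[
F(a\cdot p,\,b\cdot q)=(Pa+Qb)\cdot F(p,q)\qquad(a,b\in\Lambda),
\]
where $P,Q$ are endomorphisms of $\Lambda$ with $|\det P|,|\det Q|\ge1$. Both lifts have Lipschitz constant $L$.
\end{lem}

\begin{proof}
Any lift $F$ of $f$ satisfies $F(\gamma p,\gamma' q)=\varphi(\gamma)\psi(\gamma')F(p,q)$, where $\varphi,\psi$ are endomorphisms of the deck group with commuting images. The images have finite index, since a map of nonzero degree cannot lift to an infinite cover. Their intersection is therefore abelian of finite index. (This observation appears in \cite{HQ}, where it is credited to Kotschick.)

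So $\pi_1(M)$ has a free abelian normal subgroup of some finite index $j$. Let $\Lambda$ be generated by all $j$-th powers in $\pi_1(M)$. It is free abelian, has finite index, and is preserved by every endomorphism. Hence $F$ descends to $M_0$, and the slices of $f_0$ have the same degrees as those of $f$. The restrictions $P,Q$ of $\varphi,\psi$ to $\Lambda$ have images of finite index, so their determinants are nonzero integers. Finally, Lipschitz constants on Riemannian manifolds can be computed locally.
\end{proof}

Let $N$ be a closed simply connected Riemannian manifold of dimension $n>0$, whose cohomology is an exterior algebra on generators of odd degree. By Hopf's theorem \cite{Hopf}, this cohomological condition holds whenever $N$ has a $\Gamma$-structure. Such an $N$ is rationally a product of odd spheres. Hence the Pontryagin ring $H_*(\Omega N)$ is a polynomial ring on at least one generator of positive even degree \cite{FHT}. In particular, it has no zero divisors.

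Let $\Omega(x,x')$ be the space of continuous paths $[0,1]\to N$ from $x$ to $x'$, with the uniform topology. Let $\Omega_\ell(x,x')$ be the subspace of $\ell$-Lipschitz paths. For $k\ge0$ define
\[
c_k(x,x')=\inf\{\ell:\ H_k(\Omega_\ell(x,x'))\to H_k(\Omega(x,x'))\text{ is nonzero}\},
\]
with $\inf\emptyset=\infty$. Thus $c_0=d$, and each $c_k$ is invariant under isometries.

\begin{lem}\label{lem_levels}
The functions $c_k$ have the following properties.
\begin{enumerate}
\item[(a)] $c_{k+l}(x,z)\le c_k(x,y)+c_l(y,z)$. In particular, $c_k$ is either identically infinite or $1$-Lipschitz in each variable.
\item[(b)] If $f$ is a $\Gamma$-structure on $N$, then
\[
c_{k+l}\big(f(x,y),f(x',y')\big)\le \Lip(f)\sqrt{c_k(x,x')^2+c_l(y,y')^2}.
\]
\item[(c)] There is $\varepsilon>0$ with $c_k\ge\varepsilon k$ for all $k$. If $H_k(\Omega N)\ne0$, then $c_k$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
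(a) Concatenate an $\ell$-Lipschitz and an $\ell'$-Lipschitz path, spending time on them in the ratio $\ell:\ell'$. The result is $(\ell+\ell')$-Lipschitz. After joining $x,y,z$ to a base point, concatenation becomes the product in $H_*(\Omega N)$. So it takes two nonzero classes to a nonzero class.

(b) If $\alpha$ is $\ell$-Lipschitz and $\beta$ is $\ell'$-Lipschitz, the path $t\mapsto f(\alpha(t),\beta(t))$ has Lipschitz constant at most $\Lip(f)\sqrt{\ell^2+\ell'^2}$. As a map on $\Omega(x,x')\times\Omega(y,y')$, this operation is homotopic to the concatenation of $f(\alpha,y)$ with $f(x',\beta)$. A slice has nonzero degree, so it is injective, hence bijective, on $H^*(N)$. It is thus a rational homotopy equivalence, and it induces isomorphisms on the homology of path spaces. Once more, two nonzero classes give a nonzero class.

(c) Let $\iota$ be the injectivity radius, and put $j=\lfloor\ell/\iota\rfloor+1$. Replace an $\ell$-Lipschitz path by the broken geodesic through its values at the times $i/j$. This shows that the inclusion $\Omega_\ell\to\Omega$ factors, up to homotopy, through an open subset of $N^{j-1}$. It is therefore zero on $H_k$ for $k>n\ell/\iota$, and we may take $\varepsilon=\iota/n$. Any compact family of paths deforms to a family of broken geodesics of bounded speed, which gives the last assertion.
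\end{proof}

\begin{rem}
On the unit sphere $\sphere^n$, $n=3,7$, one has $c_{n-1}=2\pi-d$. The cases $\{k,l\}=\{0,n-1\}$ of (b), applied to two points in one fiber, are the basic inequalities of \cite{Wen}. We shall instead let $k$ and $l$ tend to infinity.
\end{rem}

\begin{prop}\label{prop_lower}
$L\ge\sqrt2$.
\end{prop}

\begin{proof}
Use Lemma \ref{lem_cover}. Suppose first that $r=0$, and apply Lemma \ref{lem_levels} to $f_0$ on $N=M_0$. Fix $y$ and put $a_k=c_k(y,y)$. By (a) and (c), the number $\mu=\liminf a_k/k$ is finite and positive. By (a) and (b),
\[
a_{2k}\le c_{2k}\big(f_0(y,y),f_0(y,y)\big)+2\diam N\le\sqrt2\,L\,a_k+2\diam N .
\]
Divide by $k$, and pass to a sequence along which $a_k/k\to\mu$. This gives $2\mu\le\sqrt2L\mu$.

Suppose now that $r>0$. The formula $\|a\|=\lim_{j\to\infty}d(p,(ja)\cdot p)/j$ is independent of $p\in\widetilde M$ and defines the stable norm on $\Lambda\otimes\real$. The equivariance of $F$ gives
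\[
\|Pa+Qb\|\le L\sqrt{\|a\|^2+\|b\|^2}.
\]
So the unit ball $D$ of this norm satisfies $PD+QD\subset\sqrt2LD$. By the Brunn--Minkowski inequality, $\sqrt2L\ge|\det P|^{1/r}+|\det Q|^{1/r}\ge2$.
\end{proof}

\begin{prop}\label{prop_upper}
The multiplication $m$ of a model space has $\Lip(m)=\sqrt2$.
\end{prop}

\begin{proof}
The slices of $m$ are isometries. Hence, as in \cite{Wen},
\[
d(xy,x'y')\le d(x,x')+d(y,y')\le\sqrt2\,d\big((x,y),(x',y')\big).
\]
The opposite bound on $\Lip(m)$ is Proposition \ref{prop_lower}.
\end{proof}

\subsection{Uniqueness: plan of the proof}
From now on $M$ is locally symmetric and $L=\sqrt2$. There are three steps.
\begin{enumerate}
\item In the simply connected case, we bound $c_k$ below by a linear function of $k$. For loops, the error in this bound tends to zero along a sequence of degrees.
\item We insert these nearly optimal loops into Lemma \ref{lem_levels}(b). This bounds the Jacobians of the slices and forces the slices to be isometries.
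\item We classify the maps whose slices are isometries.
\end{enumerate}

\subsection{Basic tools}
By Rademacher's theorem, $f$ has a differential $df(v,w)=Av+Bw$ almost everywhere.

\begin{lem}\label{lem_jacobian}
If $|\det A|=|\det B|=1$ almost everywhere, then every slice of $f$ is an isometry.
\end{lem}

\begin{proof}
Let $n=\dim M$. The bound $\|df\|\le\sqrt2$ says that $AA^*+BB^*\le2I$, so $\tr AA^*+\tr BB^*\le2n$. By the inequality of arithmetic and geometric means, each trace is at least $n$, with equality only for an orthogonal map. Thus $A$ and $B$ are orthogonal almost everywhere. By Fubini's theorem almost every slice is $1$-Lipschitz, and by continuity all slices are. They are onto, having nonzero degree. A surjective $1$-Lipschitz self-map of a compact metric space is an isometry.
\end{proof}

\begin{lem}\label{lem_morse}
Suppose that $x\ne x'$ in $N$ are not conjugate along any geodesic.
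\begin{enumerate}
\item[(a)] If $c_k(x,x')<\ell$, some geodesic from $x$ to $x'$ has index $k$ and length less than $\ell$.
\item[(b)] If all geodesics from $x$ to $x'$ have even index, and one of them has index $k$ and length $\ell$, then $c_k(x,x')\le\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
We use \cite[\S\S16--17]{Milnor}. For a regular value $a^2$ of the energy, the space of finely broken geodesics of energy at most $a^2$ has the homotopy type of a CW complex. It has one cell for each geodesic of length less than $a$, whose dimension is the index. The homotopy type of $\Omega(x,x')$ is obtained by attaching the cells of the remaining geodesics.

The inclusion of $\Omega_a(x,x')$ into $\Omega(x,x')$ factors through this space up to homotopy, which proves (a). In (b) all cells have even dimension. So for any regular level $a>\ell$, the given geodesic yields a $k$-cycle of broken geodesics of energy at most $a^2$ which does not bound in $\Omega(x,x')$. Reparametrizing these broken geodesics at constant speed moves the cycle into $\Omega_a(x,x')$.
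\end{proof}

Now let $N=G/K$ be a simply connected compact symmetric space with base point $o$, where $G$ is the identity component of the isometry group. We recall some standard facts \cite{Helgason,BS}. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition and $\mathfrak a\subset\mathfrak p=T_oN$ a maximal abelian subspace. Let $\alpha$ run over the positive restricted roots, with multiplicities $m_\alpha$. For $X\in\mathfrak a$, the eigenvalues of $\ad X$ are $\pm i\alpha(X)$, each with multiplicity $m_\alpha$, together with $0$ on the centralizer of $\mathfrak a$.

Every geodesic $[0,1]\to N$ is congruent under $G$ to $\gamma_X(t)=\exp(tX)o$, for some $X$ in the closed positive chamber. If no $\alpha(X)$ lies in $\pi\integer$, then the endpoints of $\gamma_X$ are not conjugate along it, and
\begin{equation}\label{eq_index}
\ind\gamma_X=\sum_\alpha m_\alpha\lfloor\alpha(X)/\pi\rfloor .
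\end{equation}

Let $s_x$ be the geodesic symmetry at $x$. If a geodesic congruent to $\gamma_X$ joins $x$ to $x'$, then $s_{x'}s_x$ is conjugate to $\exp(2X)$. Hence the numbers $|\sin\alpha(X)|$, counted with multiplicity, depend only on $x$ and $x'$ and not on the geodesic. Call the pair $(x,x')$ \emph{regular} if none of these numbers is zero. Regular pairs are dense, and they satisfy the hypothesis of Lemma \ref{lem_morse}. Put
\[
\sigma(x,x')=\max_\alpha|\sin\alpha(X)|=\tfrac12\|\Ad(s_{x'}s_x)-I\|,
\]
with the operator norm defined by the Killing form. This function is continuous. Since the roots span $\mathfrak a^*$, there is $\kappa>0$ such that
\begin{equation}\label{eq_sigma}
\sigma(x,x')\ge\kappa\,d(x,x')\quad\text{whenever $d(x,x')$ is small enough.}
\end{equation}
Finally, define $\varrho\in\mathfrak a$ and $\tau>0$ by
\[
\langle\varrho,X\rangle=\frac1\pi\sum_\alpha m_\alpha\alpha(X),\qquad\tau=\frac1{|\varrho|}.
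\]
The vector $\varrho$ lies in the open positive chamber.

\subsection{The levels of a symmetric space}
In this subsection $N$ is a simply connected compact symmetric space whose cohomology is an exterior algebra on generators of odd degree.

\begin{prop}\label{prop_slope}
For all $k,x,x'$ we have $c_k(x,x')\ge\tau k+\frac\tau\pi\sigma(x,x')$.
\end{prop}

\begin{proof}
By continuity we may assume that the pair is regular. Suppose $c_k(x,x')<\ell$. Lemma \ref{lem_morse}(a) gives a geodesic from $x$ to $x'$, congruent to some $\gamma_X$, with index $k$ and $|X|<\ell$. Write $\{\cdot\}$ for the fractional part. By \eqref{eq_index},
\[
\ell>|X|\ge\tau\langle\varrho,X\rangle=\tau k+\tau\sum_\alpha m_\alpha\{\alpha(X)/\pi\}.
\]
It remains to note that $\pi\{\theta/\pi\}\ge|\sin\theta|$ for all $\theta$.
\end{proof}

\begin{lem}\label{lem_exact}
If $N$ is irreducible, there is $k>0$ with $c_k(o,o)\le\tau k$.
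\end{lem}

\begin{proof}
We use Cartan's classification and the known cohomology of symmetric spaces; see \cite{Takeuchi} and \cite[Section 2]{HQ}. The irreducible spaces with exterior cohomology are the simple Lie groups, the odd spheres, $SU(2q)/Sp(q)$, $E_6/F_4$, and $SU(q)/SO(q)$ with $q\ge3$ odd. In the first four cases all $m_\alpha$ are even.

\textbf{Case 1: all multiplicities are even.} The root system is irreducible, so the positive numbers $\alpha(\varrho)$ are rational multiples of one another. Since $G$ has finite center, some positive multiple $X$ of $\varrho$ has $\exp X=1$ and $\alpha(X)\in2\pi\integer$ for all $\alpha$. Put $k=\langle\varrho,X\rangle$, so that $|X|=\tau k$.

For small $\eta>0$, the geodesic $\gamma_{(1+\eta)X}$ joins a regular pair $(o,x_\eta)$. It has index $k$ and length $(1+\eta)\tau k$. By \eqref{eq_index}, all geodesics joining this pair have even index. So Lemma \ref{lem_morse}(b) gives $c_k(o,x_\eta)\le(1+\eta)\tau k$. As $\eta\to0$ we have $x_\eta\to o$, and the claim follows.

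\textbf{Case 2: $N=SU(q)/SO(q)$ with $q$ odd.} The claim is invariant under scaling. So we may assume that $SU(q)\to N$ is a Riemannian submersion for the norm $|Y|^2=\tr Y^*Y$. The roots are the differences of diagonal entries, with multiplicity one, and
\[
\varrho=\frac i\pi\diag(q-1,q-3,\dots,1-q),\qquad\pi^2|\varrho|^2=\frac{q(q^2-1)}3 .
\]

We construct a cycle explicitly. Let $\Gr_j$ be the Grassmannian of orthogonal projections of rank $j$ on $\mathbb C^q$, and let $W=\Gr_1\times\dots\times\Gr_{q-1}$. Its real dimension is
\[
k=\sum_j2j(q-j)=\pi^2|\varrho|^2.
\]
To $w=(\Pi_1,\dots,\Pi_{q-1})\in W$ assign the path
\[
u_w(t)=\prod_{j=1}^{q-1}\exp\!\Big(2\pi it\big(\Pi_j-\tfrac jqI\big)\Big)\in SU(q).
\]
It is a loop, because $u_w(1)=e^{-\pi i(q-1)}I=I$. We have $\dot u_wu_w^{-1}=2\pi i\sum_j(\Pi_j'-\frac jqI)$, where $\Pi_j'$ is a unitary conjugate of $\Pi_j$. Now $\tr(\Pi_j'\Pi_l')\le\min(j,l)$, with equality for nested projections. The norm of the sum is therefore largest when the projections are nested, and then the sum is conjugate to $\frac12\diag(q-1,\dots,1-q)$. Hence
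\[
|\dot u_w|\le\pi^2|\varrho|=\tau k .
\]
Projecting to $N$ gives a map $W\to\Omega_{\tau k}(o,o)$. We must show that the image of $[W]$ in $H_k(\Omega N)$ is nonzero.

Compose with the map $N\to U(\infty)$ given by $gSO(q)\mapsto gg^T$. Under Bott's equivalence $\Omega U(\infty)\simeq\integer\times BU$, pointwise multiplication of loops corresponds to Whitney sum, and the family of loops $e^{2\pi it\Pi}$, $\Pi\in\Gr_j$, corresponds to the tautological bundle $E_j$. Since $\Pi^T=\overline\Pi$, the resulting map $W\to BU$ classifies $\bigoplus_j(E_j\oplus\overline E_j)$. The image of $[W]$ is thus the product of the images of the $[\Gr_j]$. The ring $H_*(BU)$ is polynomial, so it suffices to find a nonzero Chern number of $E_j\oplus\overline E_j$ on each $\Gr_j$.

The top Chern class of this bundle is $\pm e(E_j)^2$, where $e$ is the Euler class, and $e(E_j)^{q-j}[\Gr_j]=\pm1$. This gives the required number when $q-j$ is even. Otherwise $j$ is even, and we use $e(E_j^\perp)^j[\Gr_j]=\pm1$ instead. This is again a Chern number of $E_j\oplus\overline E_j$, because $E_j^\perp\oplus\overline{E_j^\perp}$ is its stable inverse.
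\end{proof}

\begin{prop}\label{prop_exact}
There are integers $k_j\to\infty$ with $c_{k_j}(o,o)-\tau k_j\to0$.
\end{prop}

\begin{proof}
Write $N=N_1\times\dots\times N_s$ with irreducible factors, so that $\varrho=(\varrho_1,\dots,\varrho_s)$. Rationally $N$ is an $H$-space, hence so is each retract $N_i$. Thus $N_i$ has exterior cohomology. Lemma \ref{lem_exact} gives a degree $l_i>0$ whose level for loops in $N_i$ is at most $\lambda_i=l_i/|\varrho_i|$.

For an integer $j$, put $n_i=\lfloor j|\varrho_i|/\lambda_i\rfloor$ and $k_j=\sum_i n_il_i$. Consider the vectors $v=(n_i\lambda_i)_i$ and $w=(|\varrho_i|)_i$ in $\real^s$. Then $k_j=\langle v,w\rangle$ and $|w|=1/\tau$. Lemma \ref{lem_levels}(a) in each factor and the K\"unneth formula give $c_{k_j}(o,o)\le|v|$. Since $v=jw+O(1)$,
\[
0\le c_{k_j}(o,o)-\tau k_j\le|v|-\frac{\langle v,w\rangle}{|w|}=O(1/j).
\]
The first inequality is Proposition \ref{prop_slope}.
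\end{proof}

\subsection{Slices of $f$ are isometries}\label{sec_slices}
We start with the simply connected case.

\begin{prop}\label{prop_sc}
Let $N$ be a simply connected compact symmetric space and $f$ a $\Gamma$-structure on $N$ with $\Lip(f)\le\sqrt2$. Then every slice of $f$ is an isometry.
\end{prop}

\begin{proof}
Define
\[
\delta(x,x')=\inf_{k\ge0}\big(c_k(x,x')-\tau k\big).
\]
This function is invariant under $G$. Proposition \ref{prop_slope} and the term $k=0$ give
\begin{equation}\label{eq_delta}
\frac\tau\pi\,\sigma\le\delta\le d .
\end{equation}

Fix $y$ and let $\varphi=f(\cdot,y)$. We claim that
\begin{equation}\label{eq_contract}
\delta(\varphi(x),\varphi(x'))\le\delta(x,x').
\end{equation}
Take any $k$ for which $a=c_k(x,x')$ is finite. Let $k_j$ be as in Proposition \ref{prop_exact} and put $b_j=c_{k_j}(o,o)$, so that $b_j\to\infty$. By homogeneity, $c_{k_j}(x',x')=c_{k_j}(y,y)=b_j$. Lemma \ref{lem_levels}(a) gives $c_{k+k_j}(x,x')\le a+b_j$, and then part (b) gives
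\begin{align*}
c_{k+2k_j}(\varphi(x),\varphi(x'))&\le\sqrt2\sqrt{(a+b_j)^2+b_j^2}\\
&=\sqrt{(a+2b_j)^2+a^2}=a+2b_j+o(1).
\end{align*}
Subtract $\tau(k+2k_j)$ and let $j\to\infty$. We obtain $\delta(\varphi(x),\varphi(x'))\le a-\tau k$. Taking the infimum over $k$ proves \eqref{eq_contract}.

Suppose that $\varphi$ is differentiable at $x$. Choose $g\in G$ such that $\psi=g\circ\varphi$ fixes $x$. By \eqref{eq_delta} and \eqref{eq_contract}, every iterate $\psi^j$ satisfies
\[
\sigma(x,\psi^j(x'))\le\frac\pi\tau\,\delta(x,\psi^j(x'))\le\frac\pi\tau\,d(x,x').
\]
Fix $j$ and let $x'\to x$. By \eqref{eq_sigma} we get $\|(d\psi_x)^j\|\le\pi/(\tau\kappa)$. This bound is independent of $j$, so $|\det d\varphi_x|=|\det d\psi_x|\le1$.

On the other hand, the mean value of $\det d\varphi$ is the degree of $\varphi$, which is a nonzero integer. Hence $|\det d\varphi|=1$ almost everywhere. The same argument applies to the slices $f(x,\cdot)$, and Lemma \ref{lem_jacobian} finishes the proof.
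\end{proof}

\begin{prop}\label{prop_slices}
If $M$ is locally symmetric and $\Lip(f)=\sqrt2$, then every slice of $f$ is an isometry.
\end{prop}

\begin{proof}
We use the notation of Lemma \ref{lem_cover}. Since $\pi_1(M)$ has polynomial growth, the symmetric space $\widetilde M$ has no factor of noncompact type. It is therefore the product of a Euclidean space and a simply connected compact symmetric space $N$, possibly a point. The group $\Lambda$ acts on the Euclidean factor discretely and cocompactly. The kernel of this action is finite, hence trivial. An abelian crystallographic group consists of translations, by Bieberbach's theorem. So $\widetilde M=\real^r\times N$, and $\Lambda$ is identified with a lattice in $\real^r$.

Let $u:\widetilde M\to\real^r$ be the projection. The map
\[
h(p,q)=u(F(p,q))-Pu(p)-Qu(q)
\]
descends to $M_0\times M_0$. Write $|\cdot|_2$ for the Hilbert--Schmidt norm. Since $u\circ F$ is $\sqrt2$-Lipschitz with values in $\real^r$, we have $|d(u\circ F)|_2^2\le2r$ almost everywhere. Average over $M_0\times M_0$. The components of $du$ are parallel, so they are $L^2$-orthogonal to exact forms, and we get
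\[
|P|_2^2+|Q|_2^2+\operatorname{mean}|dh|_2^2\le2r .
\]
As $|\det P|,|\det Q|\ge1$, each of the first two terms is at least $r$. Thus $h$ is constant and $P,Q$ are orthogonal, and we may write
\[
F\big((v,x),(w,y)\big)=\big(Pv+Qw+h,\ F_{v,w}(x,y)\big).
\]

Each slice of $f_0$ is now a map of the bundle $M_0\to\real^r/\Lambda$ covering a diffeomorphism of the base. Up to sign, its degree is its degree on a fiber. So if $N$ is not a point, every $F_{v,w}$ is a $\Gamma$-structure on $N$ with Lipschitz constant at most $\sqrt2$. By Proposition \ref{prop_sc}, its slices are isometries. In all cases, the two partial differentials of $F$ are block triangular with orthogonal diagonal blocks. Their determinants are $\pm1$, and Lemma \ref{lem_jacobian} applies to $f$.
\end{proof}

\subsection{Proof of the uniqueness}
We need the following theorem of Cartan and Schouten; see \cite{Wolf,AF} for proofs. \emph{A complete, simply connected, irreducible, nonflat Riemannian manifold with a global orthonormal frame of Killing fields is a compact simple Lie group with a bi-invariant metric, or a round $7$-sphere.} (The connection making the frame parallel is flat and metric, with skew torsion. This is the form of the hypothesis in \cite{AF}.)

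\begin{prop}\label{prop_classify}
If every slice of $f$ is an isometry, then $M$ is isometric to a model space. If $M$ is given as a model space with multiplication $m$, then $f$ is isometric to $m$.
\end{prop}

\begin{proof}
Choose a point $1\in\widetilde M$, and write $1$ also for its image in $M$. If $M$ is given as a model space, choose the unit. Pick $x_0,y_0$ with $f(x_0,y_0)=1$, and put $\varphi=f(\cdot,y_0)$ and $\psi=f(x_0,\cdot)$. Replace $f$ by the isometric map $f\circ(\varphi^{-1}\times\psi^{-1})$. Then $1$ is a two-sided unit for $f$, and also for the lift $F$ to $\widetilde M$ with $F(1,1)=1$.

\textbf{Splitting.} Let $\widetilde M=\real^r\times M_1\times\dots\times M_s$ be the de Rham decomposition. The slices of $F$ are isometries, and they are joined to the identity through isometries. They therefore act factor by factor. So $F$ is a product of maps $F_i$, one on each factor, and each $F_i$ has a unit and isometric slices. An isometry is determined smoothly by its values at finitely many suitable points. Hence $y\mapsto F_i(\cdot,y)$ is a smooth map into the isometry group of the factor.

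On $\real^r$, take the unit as origin. Then $F_i(x,y)=R(y)x+y$ with $R(y)$ orthogonal. This expression is also affine in $y$. So $R$ is affine and bounded, hence constant, and $F_i(x,y)=x+y$.

On an irreducible factor $M_i$, each $v\in T_1M_i$ gives a Killing field $x\mapsto dF_i|_{(x,1)}(0,v)$. Since $F_i(x,\cdot)$ is an isometry, an orthonormal basis of $T_1M_i$ gives an orthonormal frame of Killing fields. By the theorem of Cartan and Schouten, $M_i$ is a simple group or a round $\sphere^7$. By homogeneity we may take $1$ to be its unit. If $M$ was given as a model space, we keep the given multiplications on the factors.

In both cases we shall find an isometry $\theta_i$ of $M_i$ such that
\begin{equation}\label{eq_theta}
\theta_i(1)=1,\qquad\theta_i(F_i(x,y))=\theta_i(x)\theta_i(y),\qquad\theta_i(zx)=z\theta_i(x)\quad(z\in C_i).
\end{equation}

\textbf{Spheres.} Isometries of $\sphere^7$ are linear. So after rescaling to radius one, $F_i$ extends to a bilinear map on $\real^8$ with a unit and with $|F_i(x,y)|=|x||y|$. By Hurwitz's theorem, this algebra is isomorphic to the octonions by a linear isometry $\theta_i$. It satisfies \eqref{eq_theta}.

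\textbf{Groups.} The identity component of the isometry group consists of the maps $x\mapsto axb$. As $M_i$ is simply connected, we can write
\[
F_i(x,y)=a(y)\,x\,b(y)
\]
with $a,b$ smooth and $a(1)=b(1)=1$. For $v\in T_yM_i$, put $\xi=a^{-1}da(v)$ and $\zeta=db(v)b^{-1}$. Since $F_i(x,\cdot)$ is an isometry,
\[
|\Ad(x^{-1})\xi+\zeta|=|v|\quad\text{for all }x.
\]
Thus $\langle\Ad(x^{-1})\xi,\zeta\rangle$ is independent of $x$. Its mean is zero, so it vanishes identically. The adjoint representation is irreducible, and therefore $\xi=0$ or $\zeta=0$.

A vector space is not the union of two proper subspaces. So at each $y$ one of $da$ and $db$ vanishes, and they cannot both vanish. By connectedness, $a$ or $b$ is constant. Since $F_i(1,y)=y$, it follows that $F_i(x,y)=xy$ identically or $F_i(x,y)=yx$ identically.

In the first case let $\theta_i$ be the identity. In the second, let $\chi$ be a Chevalley involution, that is, an involutive automorphism acting by inversion on a maximal torus. Then $\theta_i(x)=\chi(x)^{-1}$ is an isometric anti-automorphism fixing the center pointwise. So it satisfies \eqref{eq_theta}.

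\textbf{Descent.} Put $\theta=(\mathrm{id},\theta_1,\dots,\theta_s)$. It carries $F$ to the componentwise multiplication, fixes $C$ pointwise, and commutes with translations by $C$.

Let $\gamma$ be a deck transformation and $z=\gamma(1)$. The maps $F(\gamma x,y)$, $F(x,\gamma y)$ and $\gamma F(x,y)$ lift the same map and agree at $(1,1)$, so they coincide. Hence
\[
F(z,y)=\gamma y=F(y,z)\quad\text{for all }y.
\]
It follows that $\theta(z)$ commutes with every element, so $\theta(z)\in C$ and $z=\theta(z)$. Therefore $\gamma y=\theta^{-1}(z\,\theta(y))=zy$.

The deck group is thus the group of translations by a discrete subgroup $Z\subset C$, and $M=\widetilde M/Z$ is a model space. The isometry $\theta$ descends to $M$, where it satisfies $\theta\circ f=m\circ(\theta\times\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Part (a) is Proposition \ref{prop_lower}. Part (b) follows from Propositions \ref{prop_slices} and \ref{prop_classify}. Model spaces are locally symmetric, so the same two propositions give the ``only if'' part of (c). The ``if'' part is Proposition \ref{prop_upper}.
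\end{proof}

Theorem \ref{thm_group} follows, since $G$ is a model space and any map homotopic to $m$ is a $\Gamma$-structure.

\section{A remaining question}\label{sec_question}
The hypothesis on both degrees is needed in Theorem \ref{thm_main}: the projection $(x,y)\mapsto x$ has degrees $1$ and $0$, and Lipschitz constant $1$. We do not know whether local symmetry is needed in part (b).

\medskip
\noindent\textbf{Question.} If a closed Riemannian manifold has a $\Gamma$-structure with Lipschitz constant $\sqrt2$, must it be a model space?
\medskip

Lemma \ref{lem_jacobian} and Proposition \ref{prop_classify} hold for every metric. So the answer is yes if the slices are volume-preserving homeomorphisms. Our proof that the slices have unit Jacobian uses Propositions \ref{prop_slope} and \ref{prop_exact}, and we have no substitute for these in a general metric.

\end{document}
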